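# A short proof of the Bate–Martin–Röhrle–Tange conjugacy theorem, over any field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let a linear algebraic $k$-group $G$ act on an affine variety, and let $v'$ be the limit of a point $v$ along a $k$-defined cocharacter $\lambda$. We show that if $v'$ is $G(k)$-conjugate to $v$, then it is conjugate to $v$ by a $k$-point of the subgroup contracted by $\lambda$. Bate, Martin, Röhrle and Tange proved this for reductive groups in two cases, by two different arguments, and left the general case open. Our proof covers all cases at once and uses no structure theory of reductive groups and no Galois descent. We extract $p$-th roots to make the orbit separable, and then apply the inverse function theorem.

## 1. The result

Let $k$ be a field with algebraic closure $K$. Let $p$ be its characteristic exponent, so $p=1$ in characteristic zero. As in [Bo], varieties are identified with their $K$-points and algebraic groups are smooth.

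For a cocharacter $\lambda$ of a linear algebraic group $G$, put
$$U_\lambda=\{x\in G : \lim_{t\to0}\lambda(t)x\lambda(t)^{-1}=1\}.$$
If $G$ is reductive, connected or not, this is the usual description of the unipotent radical $R_u(P_\lambda)$ of the parabolic subgroup attached to $\lambda$; see [BMRT, Def. 2.1].

**Theorem.** *Let $k$ be any field. Let $G$ be a linear algebraic $k$-group acting on an affine variety $V$, let $v\in V$, and let $\lambda$ be a $k$-defined cocharacter of $G$. If $v'=\lim_{t\to0}\lambda(t)v$ exists and lies in $G(k)v$, then $v'\in U_\lambda(k)v$.*

The group $G$ need not be connected or reductive. Neither $V$ nor $v$ need be defined over $k$.

### Previous results

Kraft and Kuttler proved the Theorem for affine homogeneous spaces of reductive groups over an algebraically closed field; see [GLSS, Prop. 2.1.2]. The two statements that [BMRT] presents as its main results are the following cases, both for reductive $G$.

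* **[BMRT, Thm. 3.3]: $k$ is perfect.** The proof first treats $k=K$, using the big cell and a weight argument. It then applies a Galois descent theorem [BMRT, Thm. 3.1], which rests on the existence of $k$-defined maximal tori and the rational conjugacy of Levi subgroups. A further reduction handles points $v$ that are not rational.
* **[BMRT, Thm. 3.10]: $G$ is connected and $G(k)v$ is cocharacter-closed**, meaning that every limit of $v$ along a $k$-defined cocharacter lies in $G(k)v$. The proof is a separate induction with two cases, based on the relative Bruhat decomposition of Borel and Tits.

Bate, Herpel, Martin and Röhrle removed connectedness from the second result [BHMR, Cor. 5.1]. They also proved the conclusion under a rationality hypothesis on the stabilizer of $v$, which covers separable orbits of $k$-points [BHMR, Thm. 7.1]. An exposition of the case $k=K$ is in [Ma, Thm. 3.17].

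The case of an arbitrary field is posed as an open problem in [BMRT, Rem. 3.4], in [BHMR, Question 7.8], and after Theorem 3.17 of [Ma]. I know of no earlier solution.

### What is new

One short argument proves both Theorem 3.3 and Theorem 3.10 of [BMRT] at full strength and answers this open problem. It uses no root systems, Bruhat cells, maximal tori, Levi subgroups or Galois groups, and no lemma from the papers above. The optimality theory of [BMRT, §4] is a separate topic and is not treated here.

Lemma 1 below handles separable orbits. For reductive groups its conclusion is essentially known, and the idea of using an equivariant étale map comes from Kraft and Kuttler, who follow Luna. We use such a map to lift a single arc, which produces a rational conjugating element directly.

The new step is the reduction to separable orbits. It consists of Lemma 2 and the algebra $A$ of §4. That such a reduction might exist was suggested by the results of Gabber, Gille and Moret-Bailly [GGM] on inseparable orbit maps over valued fields, which we do not use.

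## 2. Standard facts

We use four textbook facts. The *left translates* of $f\in K[G]$ are the functions $x\mapsto f(yx)$, for $y\in G$.

**(F1)** The group $G$ is $k$-isomorphic to a closed subgroup of some $\mathrm{SL}_n$. The left translates of any $f\in k[G]$ span a finite-dimensional $k$-defined subspace of $K[G]$. See [Bo, 1.9, 1.10]. Explicitly, if $f(yx)=\sum a_i(y)b_i(x)$ with $a_i,b_i\in k[G]$ and the $a_i$ linearly independent, then this subspace is spanned by the $b_i$.

**(F2)** In a $k$-defined $G$-variety, the orbit $Gw$ of a $k$-point $w$ is a smooth, locally closed $k$-subvariety. It is called *separable* if the differential at $1$ of $G\to Gw$, $x\mapsto xw$, is surjective. This holds if and only if the kernel of that differential is contained in $\operatorname{Lie}G_w$, where $G_w$ is the reduced stabilizer. For every closed subgroup $H$, the quotient $G/H$ exists and is a quasi-projective separable orbit. It is defined over $k$ if $H$ is. See [Bo, 6.7, 6.8].

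**(F3)** A bijective morphism of irreducible varieties induces a purely inseparable extension of function fields [Sp, 5.1.6].

**(F4)** *Formal inverse function theorem.* Let $\Phi:Y\to Z$ be a $k$-morphism of smooth $k$-varieties whose differential at $y\in Y(k)$ is bijective. Then $\Phi$ induces an isomorphism of the completed local rings at $y$ and $\Phi(y)$. Hence, for $F=k$ or $K$, every $F[[t]]$-point of $Z$ centred at $\Phi(y)$ lifts uniquely to an $F[[t]]$-point of $Y$ centred at $y$.

## 3. Two lemmas

**Lemma 1.** *Let $O$ be a $k$-defined separable $G$-orbit, and let $\lambda$ be a $k$-defined cocharacter. Let $c:\mathbb A^1\to O$ be a $k$-morphism with $c(t)=\lambda(t)w$ for $t\ne0$, and put $w'=c(0)$. Then $w=uw'$ for some $u\in U_\lambda(k)$.*

*Proof.* For $a\in K^*$ we have $c(at)=\lambda(a)c(t)$ when $t\neq0$, hence for all $t$. In particular $\lambda$ fixes $w'$.

View $G\subseteq\mathrm{SL}_n$ as a closed subvariety of the matrix space $M$. This space has the $k$-defined grading
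$$M=\bigoplus_j M_j,\qquad M_j=\{m:\lambda(a)m\lambda(a)^{-1}=a^jm\text{ for all }a\in K^*\}.$$
Let $\mathfrak h\subseteq\operatorname{Lie}G\subseteq M$ be the kernel of the differential at $1$ of $x\mapsto xw'$. It is defined over $k$, and it is graded because $\lambda$ fixes $w'$. Choose a $k$-defined graded projection $\rho:M\to\mathfrak h$, and set
$$\Phi:G\to O\times\mathfrak h,\qquad \Phi(x)=\bigl(xw',\ \rho(x-1)\bigr).$$
Since $O$ is separable and $\rho$ is the identity on $\mathfrak h$, the differential of $\Phi$ at $1$ is bijective. By (F4) there is a power series
$$\gamma(t)=\sum_{j\ge0}\gamma_jt^j\in G(k[[t]])\quad\text{with}\quad\gamma(0)=1,\qquad\Phi(\gamma(t))=(c(t),0).$$

For $a\in K^*$, both $\gamma(at)$ and $\lambda(a)\gamma(t)\lambda(a)^{-1}$ are lifts of $(c(at),0)$ centred at $1$. By uniqueness,
$$\gamma(at)=\lambda(a)\gamma(t)\lambda(a)^{-1}.\tag{1}$$
Thus $\gamma_j\in M_j$, so $\gamma_j=0$ for large $j$. Hence $\gamma$ is a polynomial and defines a $k$-morphism $\mathbb A^1\to G$. The morphisms $t\mapsto\gamma(t)w'$ and $c$ have the same expansion at $0$, so they are equal.

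Put $u=\gamma(1)\in G(k)$. Then $uw'=c(1)=w$. By (1), $\lambda(a)u\lambda(a)^{-1}=\gamma(a)$, which tends to $1$ as $a\to0$. So $u\in U_\lambda(k)$. ∎

Let $E\subseteq K[G]$ be a finite-dimensional $k$-defined subspace stable under left translations. Then $E^*$ is a $k$-defined $G$-module. Evaluation at $1$ is a $k$-point $e\in E^*$, and
$$(xe)(f)=f(x)\qquad(x\in G,\ f\in E).\tag{2}$$

**Lemma 2.** *Let $A\subseteq K[G]$ be a $K$-subalgebra such that*

* (a) *$A$ is stable under left translations;*
* (b) *$A$ is spanned by $A\cap k[G]$;*
* (c) *if $f\in K[G]$ and $f^p\in A$, then $f\in A$.*

*Then every finite subset of $A$ lies in a subspace $E\subseteq A$ as above for which the orbit $Ge$ is separable.*

*Proof.* Regard elements of $\operatorname{Lie}G$ as derivations $K[G]\to K$ at the point $1$, and let $\mathfrak n$ be the subspace of those that kill $A$. Since $\operatorname{Lie}G$ is finite-dimensional, $\mathfrak n$ is already cut out by finitely many elements of $A$. By (a), (b) and (F1), we can choose $E\subseteq A$ containing these elements and the given finite set. By (2), the differential of $x\mapsto xe$ at $1$ has kernel $\mathfrak n$. Put $H=G_e$. By (F2), it remains to show that $\mathfrak n\subseteq\operatorname{Lie}H$.

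Let $X\in\mathfrak n$, and let $D$ be the corresponding left-invariant vector field on $G$. By (a), $D$ kills $A$.

Let $f$ be a rational function on $G/H$, that is, a regular function on a dense open subset. View it as a rational function on $G$. Applying (F3) to each component of the bijection $G/H\to Ge$, we see that $f^q$ is a rational function on $Ge$ for some power $q$ of $p$. So $f^q=a/b$, where $a$ and $b$ are polynomials in elements of $E$, and $b$ is nonzero on a dense open subset of $G$. In particular $a,b\in A$, and
$$(bf)^q=ab^{q-1}\in A.$$
Since $G$ is smooth, hence normal, $bf$ is regular on $G$. By (c), $bf\in A$. Therefore $0=D(bf)=b\,Df$, and so $Df=0$.

It follows that $X$ kills the local ring of $G/H$ at the base point. As $G/H$ is a separable orbit, $X\in\operatorname{Lie}H$. ∎

## 4. Proof of the Theorem

Write $v=gv'$ with $g\in G(k)$, and define
$$A=\Bigl\{f\in K[G]\ :\ \lim_{t\to0}f(x\lambda(t)g)=f(x)\ \text{ for all }x\in G\Bigr\}.$$
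This is a subalgebra of $K[G]$, and it satisfies the hypotheses of Lemma 2:

* (a) The defining condition is imposed for all $x$.
* (b) Expand $f(x\lambda(t)g)=\sum_j f_j(x)t^j$ as a Laurent polynomial. The linear maps $f\mapsto f_j$ are defined over $k$, because $\lambda$ and $g$ are. The space $A$ is cut out by the linear equations $f_0=f$ and $f_j=0$ for $j<0$.
* (c) The defining condition says that $f(x\lambda(t)g)-f(x)\in tK[t]$. A Laurent polynomial lies in $tK[t]$ whenever its $p$-th power does.

Let $\phi_1,\dots,\phi_m$ generate $K[V]$. The functions $x\mapsto\phi_i(xv')$ lie in $A$, since
$$\phi_i(x\lambda(t)gv')=\phi_i(x\lambda(t)v)\longrightarrow\phi_i(xv').$$
By Lemma 2, they lie in a subspace $E\subseteq A$ for which $Ge$ is separable.

Taking $x=1$ in the definition of $A$ and using (2), we get $\lim_{t\to0}\lambda(t)ge=e$. The resulting morphism $\mathbb A^1\to E^*$ is defined over $k$ and has image in $Ge$. Lemma 1, with $w=ge$ and $w'=e$, gives $u\in U_\lambda(k)$ such that $ue=ge$.

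By (2), $f(u)=f(g)$ for all $f\in E$. In particular $\phi_i(uv')=\phi_i(gv')$ for all $i$. Hence $uv'=gv'=v$. ∎

**Example.** Let $p>1$, and let $G$ be the group of affine maps $z\mapsto az+b$. Let it act on $V=\mathbb A^1$ by $z\mapsto a^pz+b^p$, and let $\lambda(t)$ be the map $z\mapsto tz$. Every $v\in k$ has limit $v'=0$, which lies in the same $G$-orbit. If $v\notin k^p$, then $v'\notin U_\lambda(k)v$. So Lemma 1 needs separability, and the Theorem needs $G(k)$-conjugacy rather than $G$-conjugacy. If $v\in k^p$, then $A$ contains the function $x\mapsto xv'$, which is $b^p$, and so it contains $b$. Passing from $b^p$ to $b$ removes the Frobenius twist from the action.

## 5. Two further consequences

This section is not needed for the Theorem.

Lemma 1 also gives a short proof of the descent theorem [BMRT, Thm. 3.1], which is the geometric input to that paper's result on Serre's question. Let $k_s$ be the separable closure of $k$.

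**Proposition 3.** *Let $G,V,v,\lambda$ be as in the Theorem. Suppose that $G_v(k_s)$ is Galois-stable, and that $v'=\lim_{t\to0}\lambda(t)v$ exists and equals $uv$ for some $u\in U_\lambda(k_s)$. Then $v'\in U_\lambda(k)v$.*

*Proof.* The closure $H$ of $G_v(k_s)$ has a dense Galois-stable set of $k_s$-points, so it is a $k$-subgroup [Bo, AG.14.4]. The cocharacter $\mu=u^{-1}\lambda u$ is defined over $k_s$ and fixes $v$, so its image lies in $H$. For the base point $w$ of $G/H$,
$$\lambda(t)w=\lambda(t)\mu(t)^{-1}w=\bigl(\lambda(t)u^{-1}\lambda(t)^{-1}\bigr)uw\longrightarrow uw.$$
The resulting morphism $\mathbb A^1\to G/H$ is defined over $k$, since its restriction to $t\neq0$ is. Lemma 1 gives $u_0\in U_\lambda(k)$ with $u_0uw=w$. Thus $u_0u\in H\subseteq G_v$, and $u_0v'=v$. ∎

The proof of the Theorem also applies to chains of limits.

**Proposition 4.** *Let $G$ and $V$ be as in the Theorem. Let $v_0,\dots,v_r\in V$ satisfy $v_i=\lim_{t\to0}\lambda_i(t)v_{i-1}$ for $k$-defined cocharacters $\lambda_1,\dots,\lambda_r$. If $v_0=gv_r$ with $g\in G(k)$, then $v_i\in U_{\lambda_i}(k)v_{i-1}$ for every $i\ge1$.*

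*Proof.* For $f\in K[G]$, put $f^{(0)}=f$ and
$$f^{(i)}(x)=\lim_{t\to0}f^{(i-1)}(x\lambda_i(t)),$$
provided these limits exist for all $x$. Let $A$ consist of those $f$ for which $f^{(1)},\dots,f^{(r)}$ exist and $f^{(r)}(xg)=f(x)$ for all $x$. As in §4, $A$ is a subalgebra satisfying (a)–(c). It contains each function $f(x)=\phi_j(xv_0)$, since for this function $f^{(i)}(x)=\phi_j(xv_i)$. Choose $E$ containing these $m$ functions, as in Lemma 2.

Define $k$-points $e_i\in E^*$ by $e_i(f)=f^{(i)}(1)$. Then $(xe_i)(f)=f^{(i)}(x)$, so
$$e_i=\lim_{t\to0}\lambda_i(t)e_{i-1},\qquad ge_r=e_0=e.$$
Hence $\overline{Ge_0}\supseteq\dots\supseteq\overline{Ge_r}=\overline{Ge_0}$. An orbit is open and dense in its closure, so all the $e_i$ lie in the separable orbit $Ge$. Lemma 1 gives $e_{i-1}=u_ie_i$ with $u_i\in U_{\lambda_i}(k)$. Evaluating on the functions $x\mapsto\phi_j(xv_0)$ gives $v_{i-1}=u_iv_i$. ∎

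In [BHMR], $G(k)w\prec G(k)v$ means that $w$ lies in the smallest set that contains $G(k)v$ and is closed under limits along $k$-defined cocharacters. Since $G(k)$ permutes these cocharacters, this set is the union of the orbits $G(k)v_r$ over all chains of limits starting at $v_0=v$. Proposition 4 therefore shows that *the preorder $\prec$ is always a partial order*. Antisymmetry was proved in [BHMR, Thm. 1.5(iv)] under the assumption that $G_v$ is $k$-defined.
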